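# Inversion and block transposition with any number of blocks: exact degrees of the iterates and the absence of integrals of motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the map $L\mapsto (L^{-1})^t$ on $m\times m$ arrays of $n\times n$ blocks, where $t$ transposes the array. Korepanov integrated it, modulo gauge, for $m=2$. We find the degrees of all its iterates for all $m,n\ge2$. For $m=2$, $n\ge3$ we show that the vacuum curve supplies every rational integral of motion, even if no gauge quotient is taken. For all $m,n\ge3$ we prove that the map has no periodic hypersurface, and hence no rational integral of motion.

## To the reader

The central system of Korepanov's paper [1] is the map $f(L)=(L^{-1})^t$ on $2\times2$ block matrices. Using Krichever's vacuum vectors [2], he showed that modulo gauge it is a translation on the Jacobian of a conserved curve. The same formula makes sense for $m\times m$ block matrices. It is then the inversion-relation symmetry of a vertex model with $m$ states on the horizontal edges and $n$ on the vertical ones [3]. This paper determines exactly how far the integrability extends.

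1. For $3\le m\le n$ the degrees of the iterates grow like the powers of
$$\lambda=\tfrac12\bigl(m^2-2+m\sqrt{m^2-4}\bigr).$$
Theorem 2.1 gives every degree, also for $m=2$.
2. For $m=2$, $n\ge3$, every rational integral of motion is a function of the vacuum curve (Theorem 4.1).
3. For $m,n\ge3$ no iterate has an invariant hypersurface or a non-constant rational integral, and a very general orbit is Zariski dense (Theorem 9.1).

The third statement is the main one. It does not follow from the first, since in high dimension exponential growth is compatible with many integrals.

The integrals for $m=n=2$ were found by Bellon, Maillard and Viallet [4]. Boukraa and Maillard [5, 6] gave the factorizations and degrees for $m=2$. Such factorization schemes are usually read off from the first iterates and assumed to persist (see [7]). I have not been able to consult [5], and cases of Theorem 2.1 with $m\ge3$ may have been observed there, but I know of no earlier proof. The rigorous degree computation of Bedford and Truong [8] concerns a different map, with the entrywise inverse in place of $t$. I know of no earlier version of Theorems 4.1 and 9.1.

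Several general ideas are borrowed. Integrals are reduced to covariant polynomials as in Falqui and Viallet [9]. Degrees are counted from a singularity pattern as in Halburd [10]. Passing to lowest-order terms along an invariant subvariety goes back to Ziglin [11].

Everything is over $\mathbb C$. "Very general" means outside a countable union of proper subvarieties.

# Chapter 1. Growth of degrees

## 1. The system and its two gauge groups

Let $m,n\ge2$ and $N=mn$. Let $\mathcal M_{m,n}$ be the space of operators in $\mathbb C^m\otimes\mathbb C^n$, written as $m\times m$ arrays of $n\times n$ blocks $L_{ij}$. Put
$$(L^t)_{ij}=L_{ji},\qquad f(L)=(L^{-1})^t,\qquad L_s=f^s(L),\qquad \chi(L)=\det L_0\,\det L_1 .$$
Ordinary transposition is denoted by $T$. An *integral of motion* is a rational function, homogeneous of degree zero, that is preserved by some iterate $f^p$, $p\ge1$.

**Definition 1.1.** The transformation $L\to\alpha L\beta^T$ is an *outer* gauge transformation if $\alpha,\beta\in GL_m$ act in the first tensor factor. It is an *inner* one if $\alpha,\beta\in GL_n$ act in the second. A polynomial is *outer-invariant* or *inner-invariant* if it is preserved by $SL_m\times SL_m$ or by $SL_n\times SL_n$, respectively. It is *gauge invariant* if it is both.

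The gauge group of [1] is the inner one. Both groups commute with $f^2$ and preserve $\chi$.

Exchanging the tensor factors identifies $\mathcal M_{m,n}$ with $\mathcal M_{n,m}$ and replaces $t$ by $tT$. Since $T$ commutes with $t$ and with inversion, the exchange does not alter $f^2$ or the degrees of the iterates.

The map $f$ is an isomorphism of $\{\det L\ne0\}$ onto $\{\det L^t\neq0\}$. We consider irreducible homogeneous polynomials up to constant factors. For such a polynomial $G\ne\det L^t$ we have
$$G\circ f=(\det L)^{-e}\,G^\#$$
with $G^\#\neq\det L$ irreducible. The operation $\#$ is injective, and its image omits only $\det L$.

**Definition 1.2.** An irreducible homogeneous polynomial, and the hypersurface it defines, are *periodic* if some positive power of $\#$ returns the polynomial to itself.

## 2. Passage through a singularity. Degrees of the iterates

In this section $m\le n$. The splitting $\mathbb C^n=\mathbb C^m\oplus\mathbb C^{n-m}$ cuts each matrix into four pieces, on each of which $t$ acts separately. For $m=n$ only the upper left piece is present.

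Let $\omega=\sum_{i\le m}e_i\otimes e_i$, and let $\mathsf P$ permute the factors of $\mathbb C^m\otimes\mathbb C^m$. Then $(\omega\omega^T)^t=\mathsf P\oplus0$. Put
$$\mathcal K=\{L:\ L\omega=0,\ \omega^TL=0\}.$$
The $GL_n$-orbit of $\omega$ is dense in $\mathbb C^N$. Hence the inner gauge transforms of $\mathcal K$ are dense in the hypersurface $\det L=0$.

**Lemma 2.1.** *Let $\Lambda_*=(\omega\omega^T-m)\oplus1\in\mathcal K$. All the matrices $f^s(\Lambda_*^t)$, $s\ge0$, exist, are invertible, and have zero off-diagonal pieces.*

*Proof.* In $\mathbb C^m\otimes\mathbb C^m$ we have
$$(u+\mathsf P)(u-\mathsf P)=u^2-1,\qquad (u-\omega\omega^T)(u-m+\omega\omega^T)=u(u-m).$$
Thus $f^2(u+\mathsf P)$ is proportional to $u-m+\mathsf P$ unless $u\in\{0,\pm1,m\}$. Starting from $u=-m$, we never meet these values. ∎

Define $\tau_0=\det L$ and $\tau_{s+1}=\tau_s^\#$. At a generic point of $\tau_s=0$, the matrices $L_0,\dots,L_{s-1}$ are invertible and $L_s$ is not. By Lemma 2.1, no $\tau_s$ equals $\det L^t$. So the sequence never stops, and it consists of distinct irreducible polynomials.

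**Lemma 2.2.** *Let $R\ne0$ be a homogeneous rational function. Suppose that $(R\circ f^p)/R$ is a constant times a product of integer powers of $\tau_0,\dots,\tau_{p-1}$. Then every irreducible factor of the numerator or denominator of $R$ is periodic.*

*Proof.* If $p$ applications of $\#$ take $G$ to $G'$, then $R$ has the same order along $G$ and $G'$. A finite non-periodic orbit of $\#$ would begin at $\det L$ and end at $\det L^t$, which has been excluded. Along an infinite orbit all orders of $R$ must vanish. ∎

Let $\eta=1_m\otimes\operatorname{diag}(\epsilon1_m,1_{n-m})$, so that $\det\eta=\epsilon^{m^2}$.

**Lemma 2.3.** *Let $L_0=(\epsilon^{-1}\omega\omega^T+X)^{-1}$ with $X$ generic. As $\epsilon\to0$, the determinants of $L_0,L_1,L_2$ have orders $1,\ -m^2,\ 2m^2-1$. Moreover,*
$$L_0=\Lambda+O(\epsilon),\qquad L_2^{-1}=\eta^{-1}\bigl(\tilde\Lambda+O(\epsilon)\bigr)\eta^{-1},\tag{2.1}$$
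*and each of $\Lambda,\tilde\Lambda$ sweeps out a dense subset of $\mathcal K$ as $X$ varies.*

*Proof.* We have
$$L_0=X^{-1}-\frac{X^{-1}\omega\omega^TX^{-1}}{\epsilon+\omega^TX^{-1}\omega},\qquad \det L_0=\frac{\epsilon}{(\epsilon+\omega^TX^{-1}\omega)\det X}.$$
The limit $\Lambda(X)$ lies in $\mathcal K$. Any $Y\in\mathcal K$ of corank one is obtained from $X^{-1}=Y+\omega\omega^T$.

Write $X^t=\begin{pmatrix}A&B\\C&D\end{pmatrix}$. Then $L_1=(\epsilon^{-1}\mathsf P\oplus0)+X^t$, and $\det L_1$ has order $-m^2$. The Schur complement formula gives
$$L_2=\eta\bigl(\epsilon^{-1}\omega\omega^T+\tilde X+O(\epsilon)\bigr)\eta,\qquad 
\tilde X^t=\begin{pmatrix}-\mathsf P(A-BD^{-1}C)\mathsf P&-\mathsf PBD^{-1}\\-D^{-1}C\mathsf P&D^{-1}\end{pmatrix}.\tag{2.2}$$
The map $X\mapsto\tilde X$ is birational. Applying the first paragraph to $\tilde X$ proves the rest, with $\tilde\Lambda=\Lambda(\tilde X)$. ∎

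Thus after three steps the singularity has become a pure gauge. For $s\ge3$,
$$L_s=\eta^{\pm1}\bigl(f^{s-3}(\tilde\Lambda^t)+O(\epsilon)\bigr)\eta^{\pm1},\qquad \pm1=(-1)^s.$$
By Lemma 2.1, the matrix $f^{s-3}(\tilde\Lambda^t)$ and its diagonal pieces are invertible for generic $X$.

Our arcs and their gauge transforms cross $\det L=0$ transversally at a dense set of points. They therefore compute the orders along this hypersurface:

| | $s=0$ | $s=1$ | $s=2$ | odd $s\ge3$ | even $s\ge4$ |
|---|---|---|---|---|---|
| order of $\det L_s$ | $1$ | $-m^2$ | $2m^2-1$ | $-2m^2$ | $2m^2$ |
| least order $o_s$ of an entry, $m<n$ | $0$ | $-1$ | $0$ | $-2$ | $0$ |
| least order $o_s$ of an entry, $m=n$ | $0$ | $-1$ | $1$ | $-2$ | $2$ |

Let $d_s$ be the degree of $f^s$ as a map of projective space, and put
$$Q(z)=(1-z)\bigl(1-(m^2-2)z+z^2\bigr).$$

**Theorem 2.1.** *Let $2\le m\le n$. With the $\tau_s$ suitably normalized, and $\tau_s=1$ for $s<0$,*
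$$\det L_{s-1}\det L_s=\frac{\tau_s\,\tau_{s-2}^{\,m^2-1}}{\tau_{s-1}^{\,m^2-1}\,\tau_{s-3}}\quad(s\ge1),\qquad \sum_{s\ge0}z^s\deg\tau_s=\frac N{Q(z)}.\tag{2.3}$$
*Furthermore,*
$$\sum_{s\ge0}d_sz^s=\begin{cases}\dfrac{1+(m^2-1)z^2}{Q(z)},&m=n,\\[3mm]\dfrac1{1+z}+\dfrac{Nz(1+z^2)}{(1-z^2)\,Q(z)},&m<n.\end{cases}$$
*So $d_s$ grows polynomially for $m=2$, and like $\lambda^s$ for $m\ge3$.*

*Proof.* Outside the hypersurfaces $\tau_0,\dots,\tau_s$, the matrix $L_s$ is regular and invertible. At a generic point of $\tau_j=0$, the map $f^j$ is a local isomorphism taking this hypersurface to $\det L=0$. So the orders of $L_s$ along $\tau_j$ are those in column $s-j$ of the table.

This gives the first formula in (2.3). Its left side has degree zero, which gives the second. Finally, $L_s$ is homogeneous of degree $(-1)^s$, so
$$d_s=(-1)^s-\sum_{j\le s} o_{s-j}\deg\tau_j .$$
Summing the series finishes the proof. ∎

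For $9\times9$ matrices the degrees begin $1,8,64,449$, and $\lambda=(7+3\sqrt5)/2$. The exponential growth is not caused by the gauge, because the gauge invariant functions (2.3) already exhibit it.

# Chapter 2. Covariants and the vacuum curve

## 3. Reduction to gauge invariant covariants

**Definition 3.1.** A *covariant of weight $k$* is a non-constant homogeneous polynomial such that
$$F(L^t)=F(L^T)=F(L),\qquad F(L^{-1})=(\det L)^{-k}F(L).\tag{3.1}$$

A covariant has degree $kN/2$ and satisfies $F\circ f^2=\chi^{-k}F$. By Lemma 2.2 its irreducible factors are periodic. The definition is symmetric under the exchange of tensor factors.

**Lemma 3.1.** *Every periodic polynomial divides a covariant. If the polynomial is gauge invariant, the covariant may be taken gauge invariant.*

*Proof.* The product $G$ over the cycle satisfies $G\circ f=c(\det L)^{-e}G$. Replacing $L$ by $L^{-1}$ gives $G(L^{-1})=c^{-1}(\det L)^{-e}G(L^t)$. Hence $G(L)G(L^t)G(L^T)G(L^{tT})$ is a covariant. ∎

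We shall use the following theorem of Kempf [12]. Let a semisimple group act linearly over a perfect field $K$. Suppose that all homogeneous invariants of positive degree vanish at a vector $\xi\ne0$ defined over $K$. Then the optimal destabilizing one-parameter subgroups of $\xi$, for a fixed invariant length, determine a single proper parabolic subgroup $P(\xi)$. It is defined over $K$, and $P(h\xi)=hP(\xi)h^{-1}$.

Let $\mathcal G$ be either $SL_n^2$ or $SL_m^2\times SL_n^2$, acting by gauge transformations. Let $\mathcal H$ be a finite product of copies of simple factors of $\mathcal G$, and let $\phi:\mathcal G\to\mathcal H$ be made of the corresponding projections.

**Lemma 3.2.** *Let $\xi$ be a non-zero polynomial map from $\mathcal M_{m,n}$ to a finite-dimensional representation of $\mathcal H$, with $\xi(\gamma L)=\phi(\gamma)\xi(L)$. Then $I(\xi(L))\not\equiv0$ for some homogeneous $\mathcal H$-invariant $I$ of positive degree.*

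*Proof.* Otherwise apply Kempf's theorem over $K=\mathbb C(L)$. Being canonical, $P(\xi)$ is compatible with automorphisms of $K$ over $\mathbb C$, so it depends on $L$ equivariantly. In some factor $SL_r$ it stabilizes a non-trivial flag. We obtain an equivariant rational map to the Grassmannian of $a$-planes in $\mathbb C^r$, with $0<a<r$.

Write its Plücker vector as a collection $p(L)$ of polynomials without a common factor. Then $p(\gamma L)$ and $\gamma p(L)$ differ by an invertible regular function on $\mathcal G\times\mathcal M_{m,n}$. This function is $1$, because $\mathcal G$ is connected and semisimple.

Now take $\alpha=\zeta$, $\beta=\zeta^{-1}$ in the relevant pair of factors, with $\zeta$ a primitive $r$-th root of unity. This fixes $L$ and multiplies $p$ by $\zeta^{\pm a}\ne1$, a contradiction. ∎

**Lemma 3.3.** *If a periodic polynomial exists on $\mathcal M_{m,n}$, so does a gauge invariant covariant.*

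*Proof.* Take a covariant of weight $k$, and let $U$ be the span of its gauge transforms. Let $\xi(L)\in U^*$ be evaluation at $L$. Then $\xi\circ f^2=\chi^{-k}\xi$.

Lemma 3.2, with $\mathcal H=\mathcal G=SL_m^2\times SL_n^2$, gives a non-constant gauge invariant polynomial $I\circ\xi$. Its irreducible factors are gauge invariant, and they are periodic by Lemma 2.2. Apply Lemma 3.1. ∎

## 4. The complete set of integrals for $2\times2$ block matrices

Let $m=2$ and $n\ge3$. For $u,v\in\mathbb C^2$ put
$$M(u,v)=\sum_{i,j} u_iv_jL_{ij},\qquad P_L=\det M(u,v).$$
The vacuum curve $\Gamma\subset\mathbb P^1\times\mathbb P^1$ is given by $P_L=0$. If it is smooth, its genus is $(n-1)^2$, and the kernels of $M$ form a line bundle $\mathcal X_L$ on it. We recall two facts from [1, §2] and [2].

* The map $L\mapsto(\Gamma,\mathcal X_L)$ identifies the inner gauge classes birationally with a relative Picard variety $\mathcal J$, of dimension $2n^2+1$.
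* The map $f^2$ preserves $\Gamma$ and multiplies $\mathcal X_L$ by $\delta^2$, where $\delta=\mathcal O_\Gamma(1,-1)$.

The second fact holds whenever $\Gamma$ is smooth and $L_0,L_1$ are invertible. Indeed, $M(u,v)X=0$ means $L(v\otimes X)=u^\perp\otimes Y$, and then $Y$ is a kernel vector for $f(L)$ at $(u^\perp,v^\perp)$.

On a smooth projective surface with $H^1(\mathcal O)=0$, a very general curve of positive genus in a very ample complete linear system has a simple Jacobian (Severi; see [13]). Also, $\delta$ is not torsion on a very general $\Gamma$, since otherwise $\chi\circ f^{2p}=\chi$ for some $p$, contrary to (2.3). Therefore *the powers of any $\delta^{2p}$, $p\ge1$, are dense in the Jacobian of a very general $\Gamma$.*

Let $\Pi_r$ be the space of polynomials in $z$ of degree less than $r$. Let $Z_1,Z_2:\Pi_n\to\Pi_{n+1}$ be multiplication by $1$ and by $z$. By Kronecker's normal form of a generic pencil, a generic matrix of rank $n+1$ is inner gauge equivalent to
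$$L_{ij}=Z_i^TWZ_j,\qquad W\in GL_{n+1}.\tag{4.1}$$
By the Cauchy–Binet formula, the coefficients of $P_L$ are the $n\times n$ minors of $W$. So every form of bidegree $(n,n)$ with invertible coefficient matrix occurs as $P_L$.

**Lemma 4.1.** *Let a closed set $Y\subset\mathcal M_{2,n}$ be stable under the inner gauge group and contain the matrices (4.1). Suppose that $L_2\in Y$ implies $L_0\in Y$ whenever $L_0,L_1$ are invertible. Then $Y=\mathcal M_{2,n}$.*

*Proof.* Take the spin matrices with $2j+1=n$, and put $X=\begin{pmatrix}S_z&S_-\\S_+&-S_z\end{pmatrix}$. It is diagonalizable, with eigenvalues $j$ and $-j-1$ of multiplicities $n+1$ and $n-1$. The matrix $X^t$ is conjugate to $-X$ by an outer transformation, and
$$(u-X)(u+1+X)=u(u+1)-j(j+1).$$
So, up to gauge, $f^{-1}$ takes $u+X$ to $u+1+X$ for $u>j$.

The matrix $j+1+X$ has rank $n+1$, and its whole backward orbit exists. Since the matrices of rank $n+1$ form an irreducible variety, a very general one also has a complete backward orbit. Its curve is very general. Hence the image of $Y$ in $\mathcal J$ is dense.

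If $\Gamma$ is smooth, the kernel lines span $\mathbb C^n$. Indeed, a covector annihilating them annihilates $\operatorname{adj}M$ on $\Gamma$. It then does so identically, as $\operatorname{adj}M$ has bidegree $(n-1,n-1)$, and so it is zero.

An inner transformation fixing $L$ preserves each kernel line and acts on all of them by one scalar. It is therefore scalar, and the orbit of $L$ has dimension $2n^2-1$. Thus $\dim Y\ge(2n^2+1)+(2n^2-1)=4n^2$. ∎

For distinct $z_1,\dots,z_r$, call the polynomials $\pi_i=\prod_{l\ne i}(z-z_l)$ a *Lagrange basis* of $\Pi_r$.

**Lemma 4.2.** *Every coordinate plane of a Lagrange basis has the form $\varphi\,\Pi_2$ with $\deg\varphi=r-2$. The diagonal tori of all Lagrange bases generate $SL(\Pi_r)$.*

*Proof.* For the plane spanned by $\pi_i,\pi_j$ take $\varphi=\prod_{l\neq i,j}(z-z_l)$.

The projector onto $\pi_1$ is $\theta\mapsto\theta(z_1)\pi_1/\pi_1(z_1)$. Here the functional and the vector vary independently over spanning sets. So the projectors span $\operatorname{End}\Pi_r$, and the Lie algebras of the tori span $\mathfrak{sl}_r$. ∎

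**Lemma 4.3.** *For $n\ge3$, all covariants and all periodic polynomials on $\mathcal M_{2,n}$ are inner-invariant.*

*Proof.* By Lemma 3.1 it suffices to treat a covariant $F$, of weight $k$. Let $U$ be the span of its inner transforms. For $G\in U$, the function $G^*(L)=(\det L)^kG(L^{-1})$ also belongs to $U$, and
$$G(L_2^{-1})=(\det L_0\det L_1\det L_2)^{-k}\,G^*(L_0).$$
On the arcs of Lemma 2.3 the right side has a pole of order at most $4k$. By (2.1),
$$G(\eta L\eta)=\epsilon^wG(L)\ \text{ with }\ w>4k\quad\Longrightarrow\quad G|_{\mathcal K}=0.\tag{4.2}$$

Let $L$ have the form (4.1). Its left and right kernels contain all the vectors $(z\varphi,-\varphi)$ with $\varphi\in\Pi_{n-1}$. The two components of such a vector span $\varphi\,\Pi_2$.

Choose a Lagrange basis for the rows of the blocks, and another for the columns. Then *any* pair of coordinate planes is spanned by the components of a left and of a right kernel vector. An inner transformation, preserving the splitting into these planes and their coordinate complements up to a permutation, brings $L$ into $\mathcal K$.

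Let $G\in U$ be homogeneous of degrees $a_i$ in the rows and $b_l$ in the columns, so that $\sum a_i=\sum b_l=kn$. If $G(L)\ne0$, then (4.2) gives
$$a_i+a_{i'}+b_l+b_{l'}\le4k\qquad(i\ne i',\ l\ne l').$$
The average of the left sides is $4k$, so all these are equalities. As $n\ge3$, all $a_i$ and $b_l$ equal $k$.

Thus the evaluation functional $\xi(L)\in U^*$ is fixed by both diagonal tori. By Lemma 4.2 it is fixed by $SL_n\times SL_n$. Since $\xi\circ f^2=\chi^{-k}\xi$, the set of matrices with this property satisfies the hypotheses of Lemma 4.1. So it contains every matrix. ∎

**Theorem 4.1.** *For $m=2$, $n\ge3$, every integral of motion is a rational function of the coefficients of $P_L$.*

*Proof.* By Lemmas 2.2 and 4.3 the integral is inner-invariant, so it descends to $\mathcal J$. On a very general fibre it is preserved by a translation with dense orbits. Hence it is constant on the fibres. ∎

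# Chapter 3. Absence of integrals for larger sizes

## 5. The leading term of a covariant near a direct sum

In Sections 5–7 we assume $m\ge3$, $n\ge2$, and let $F$ be a gauge invariant covariant of weight $k$ on $\mathcal M_{m,n+1}$. Splitting $\mathbb C^{n+1}=\mathbb C^n\oplus\mathbb C$, we write its argument as
$$\begin{pmatrix}L&B\\C^T&g\end{pmatrix}.$$
Here $L\in\mathcal M_{m,n}$, the matrix $g$ is $m\times m$, and $B,C$ are $m\times m$ arrays of columns $b_{ij},c_{ij}\in\mathbb C^n$. Our aim is to prove that $F$ does not vanish identically on $B=C=0$, which will allow an induction on the size.

Let $\Psi(L,g,B,C)$ be the part of $F$ of lowest degree in $(B,C)$. By gauge invariance, $F$ has degree $km/2$ in each row of the blocks, and in each column. Therefore, for some $\rho$,
$$\deg_B\Psi=\deg_C\Psi=\rho,\qquad\deg_g\Psi=\tfrac{km}2-\rho,\qquad\deg_L\Psi=\tfrac{kmn}2-\rho .$$
Taking lowest terms in (3.1) and in the gauge invariance, we get
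$$\Psi(L^t,g^T,B^t,C^t)=\Psi(L,g,B,C),\tag{5.1}$$
$$\Psi(L^{-1},g^{-1},L^{-1}Bg^{-1},L^{-T}Cg^{-T})=(\det L\det g)^{-k}\,\Psi(L,g,B,C),\tag{5.2}$$
$$\Psi(\alpha L\beta^T,\alpha g\beta^T,\alpha B\beta^T,\beta C\alpha^T)=\Psi(L,g,B,C),\qquad\alpha,\beta\in SL_m.\tag{5.3}$$
The unipotent inner transformations show that $\Psi$ is also unchanged by
$$b_{ij}\to b_{ij}+g_{ij}v,\qquad c_{ij}\to c_{ij}+g_{ji}v',\qquad v,v'\in\mathbb C^n.\tag{5.4}$$

We now send $g$ to infinity. Let $L=U_-HU_+$ be the block Gauss decomposition. Here $U_-$ is lower and $U_+$ is upper block unitriangular, and $H=\operatorname{diag}(H_1,\dots,H_m)$. For a monomial in $(B,C)$, let $e_{ij}$ be its total degree in $b_{ij},c_{ij}$, and put $r_i=\sum_je_{ij}$.

**Lemma 5.1.** *Suppose $\rho>0$. After doubling $k$ and $\rho$, there are non-zero polynomials $\psi(L;B,C)$ and $\psi'(L;B,C)$ with the following properties.*

1. *Both are preserved by $(L,B,C)\to(L^t,B^t,C^t)$. Also $\psi(\alpha L\beta^T;\alpha B,\beta C)=\psi(L;B,C)$ for $\alpha,\beta\in SL_n$.*
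2. *They are related by*
$$\psi(L;HB,H^TC)=(\det L)^k\,\psi'(L^{-1};B,C).\tag{5.5}$$
3. *The polynomial $\psi$ is homogeneous in each $b_{ij}$ and each $c_{ij}$, and does not contain $b_{11},c_{11},b_{mm},c_{mm}$. It has $\sum r_i=2\rho$ and degree $kmn/2-\rho$ in $L$.*
4. *For lower triangular $\alpha,\beta\in GL_m$, the polynomial $\psi(\alpha L\beta^T;B,C)$ is a constant multiple of $\psi$.*
5. *Either $\rho<km/2$, or $\rho=km/2$ and $r_1=r_2$.*

*Proof.* Choose integers $w_1<\dots<w_m$ with zero sum. Define the *height* of a monomial as $\sum(w_i-w_j)e_{ij}$. Take $w$ generic, so that a monomial of degree $2\rho$ has height zero only if the row sums of $(e_{ij})$ equal the corresponding column sums.

Put $h=\operatorname{diag}(\sigma^{w_i})$. Let $\Xi$ and $\Xi'$ be the leading coefficients, as $\sigma\to\infty$, of
$$\Psi(L,h^2,Bh,Ch)\qquad\text{and}\qquad\Psi(L,h^{-2},Bh^{-1},Ch^{-1}).$$
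Let $D(\mu)$ be the degree in $\sigma$ of the coefficient of a monomial $\mu$ in the first expression. By (5.1),
$$D(\mu^t)=D(\mu)+\operatorname{height}(\mu).$$
Hence all monomials of $\Xi$ have height $\le0$, and the part $\psi$ of height zero is preserved by $t$. Likewise all monomials of $\Xi'$ have height $\ge0$, and its part $\psi'$ of height zero is preserved by $t$.

By (5.2), $\Xi(L;B,C)=(\det L)^k\,\Xi'(L^{-1};L^{-1}B,L^{-T}C)$. Substitute $B\to U_-HB$ and $C\to U_+^TH^TC$:
$$\Xi(L;U_-HB,U_+^TH^TC)=(\det L)^k\,\Xi'(L^{-1};U_+^{-1}B,U_-^{-T}C).$$
A lower unitriangular substitution adds to a monomial only terms of smaller height. An upper one adds only terms of greater height. So both sides, which are non-zero, have height exactly zero. This proves (5.5) and shows that $\psi,\psi'\ne0$. The $SL_n$-invariance in property 1 is inherited from $F$.

By (5.4), the first expression is unchanged by $b_{ii}\to b_{ii}+\sigma^{w_i-w_m}v$, and similarly for $c_{ii}$. So $\Xi$ does not contain $b_{mm},c_{mm}$. In the same way $\Xi'$ does not contain $b_{11},c_{11}$. By (5.5), all four vectors are absent from $\psi$.

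In (5.3) take $\alpha$ lower unitriangular and $\beta^T=h^{-2}\alpha^{-1}h^2$, which preserves $g=h^2$. The matrices $\beta$, $h\beta^Th^{-1}$ and $h\alpha^Th^{-1}$ all tend to $1$. Hence $\Xi(\alpha L;\alpha B,C)=\Xi(L;B,C)$. The part of height zero gives $\psi(\alpha L;B,C)=\psi(L;B,C)$. By the $t$-symmetry the same holds for $L\to L\alpha^T$.

It remains to achieve homogeneity. Decompose $\psi$ and $\psi'$ by their degrees in all $b_{ij},c_{ij}$, and by their degrees $(a_i),(a'_i)$ in the block rows and block columns of $L$. Relation (5.5) matches the components of $\psi$ with those of $\psi'$ by the rule
$$(a_i,a_i')\mapsto(kn-a'_i-r_i,\ kn-a_i-r_i).$$
This rule commutes with $t$, because the row and column sums of $(e_{ij})$ agree. Choose a matched pair of non-zero components, and multiply each by its own $t$-transform. This doubles $k,\rho$ and gives properties 1–4.

Finally, $\rho\le km/2$, and equality means that $\Psi$ does not depend on $g$. In that case (5.2) with diagonal $g$ makes all column sums of $(e_{ij})$ equal. This gives property 5. ∎

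## 6. Orbits of the corner minors

We now impose a hypothesis on the smaller space.

> **(H)** Every periodic polynomial on $\mathcal M_{m,n}$ is outer-invariant.

By Lemma 4.3 and the exchange of factors, it holds for $(m,n)=(3,2)$. It also holds whenever there are no periodic polynomials.

Let $\Delta_i(L)$ be the determinant of the upper left $i\times i$ array of blocks, and put $\Delta_0=1$. Then $\det H_i=\Delta_i/\Delta_{i-1}$.

Let $\mathcal H$ be the product of copies of $SL_n$, one for each vector $b_{ij}$ and each vector $c_{ij}$. It acts on the forms in $(B,C)$ that have the multidegree of $\psi$. By Lemma 3.2 it has a homogeneous invariant $I$, of degree $\ell>0$, such that
$$J(L)=I\bigl(\psi(L;\cdot,\cdot)\bigr)\not\equiv0 .$$
Multiplying $I$ by its $t$-transform and taking a power, we may assume that $I$ is $t$-symmetric and that $n$ divides $\ell$.

**Lemma 6.1.** *Under (H),*
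$$J=\Delta_1^{\ell(r_2-r_1)/n}J_0,\qquad r_1\le r_2=\dots=r_{m-1}\ge r_m,$$
*where $J_0$ is a polynomial all of whose irreducible factors are periodic. In particular $r_2>0$.*

*Proof.* Define $J'$ from $\psi'$ in the same way. Both $J$ and $J'$ are preserved by $t$. From (5.5),
$$J(L)\prod_{i<m}\Delta_i^{-a_i}=(\det L)^\kappa J'(L^{-1}),\qquad a_i=\frac{\ell(r_{i+1}-r_i)}n,\tag{6.1}$$
with an integer $\kappa$.

Consider the irreducible homogeneous polynomials that are not outer-invariant. Both $t$ and the inversion $\iota$ act on them, powers of $\det L$ being discarded. Form a graph with two vertices $G,G'$ for each such polynomial. Join $G$ to $tG$, join $G'$ to $(tG)'$, and join $G$ to $(\iota G)'$.

By (H) every component is infinite. So it is either a line, or a half-line beginning with a $t$-loop.

Label the vertex $G$ by $\operatorname{ord}_GJ$, and $G'$ by $\operatorname{ord}_GJ'$. Only finitely many labels are non-zero. By (6.1) the labels agree across every edge, except the *special* edges from $\Delta_i$ to $(\iota\Delta_i)'$, $1\le i<m$. Across such an edge the label drops by $a_i$.

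*Each component has at most one special edge.* The polynomial $\Delta_i$ is an eigenvector for $L\to\alpha L\beta^T$, with $\alpha,\beta$ in the lower parabolic subgroup of type $(i,m-i)$. This property is preserved by $t$ and by $f^2$, so all unprimed vertices of its component share it. Two different such subgroups generate $GL_m$, and no vertex is outer-invariant.

*For $2\le i\le m-2$ the component of $\Delta_i$ is a line.* Otherwise a reflection of the dihedral group $\langle t,f^2\rangle$ would fix $\Delta_i$. Then $\Delta_i(L)$ and $\Delta_i(L^t)$ would lie on one orbit of $f^2$, and would vanish at the same fixed points of $f^2$ with $L_0,L_1$ invertible.

Such fixed points include $\sum x_ly_l^T\otimes D_l$, for bases $(x_l),(y_l)$ of $\mathbb C^m$ and invertible $D_l$. For $m=4$ take
$$x=(e_1,\ e_1+e_3,\ e_2,\ e_2+e_4),\qquad y=(e_1,\ e_2,\ e_1+e_3,\ e_2+e_4).$$
The upper left corner is then $\begin{pmatrix}D_1&D_2\\D_3&D_4\end{pmatrix}$. It can be singular while its block transpose is not. Adding identity blocks before and after covers all other $i$ and $m$.

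On a line with at most one special edge all labels vanish. So $a_i=0$ for $2\le i\le m-2$. The labels also vanish on every component without a special edge.

The component of $\Delta_1=\det L_{11}$ begins at $\Delta_1$. Its only possibly non-zero label is $\operatorname{ord}_{\Delta_1}J=a_1\ge0$. The component of $\Delta_{m-1}$ begins at $(\iota\Delta_{m-1})'=(\det L_{mm})'$. Its only possibly non-zero label is there, and equals $-a_{m-1}\ge0$.

So $J=\Delta_1^{a_1}J_0$ and $J'=(\det L_{mm})^{-a_{m-1}}J_0'$. Both $J_0$ and $J'_0$ are preserved by $t$, and (6.1) becomes $J_0(L)=(\det L)^{\kappa'}J_0'(L^{-1})$. Hence $J_0\circ f^2=\chi^{-\kappa'}J_0$, and Lemma 2.2 applies. ∎

**Remark 6.1.** For $m=2$ the two half-lines are replaced by a finite segment. The polynomial $\det L_{11}$ is then periodic, being a coefficient of the vacuum curve. This is where the integrable case separates from the others.

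## 7. A covariant does not vanish on direct sums

**Lemma 7.1.** *If $m,n\ge3$ and $\mathcal M_{m,n}$ has no periodic polynomial, then $\rho=0$.*

*Proof.* Suppose $\rho>0$. In Lemma 6.1 the factor $J_0$ is constant. Comparing degrees, we find
$$r_2-r_1=\tfrac{kmn}2-\rho\ge km .$$
If $\rho<km/2$, this contradicts $r_2-r_1\le2\rho$. If $\rho=km/2$, it contradicts $r_1=r_2$. ∎

The initial case needs a closer look at the hypersurface $\Delta_1=0$.

**Lemma 7.2.** *If $(m,n)=(3,2)$, then $\rho=0$.*

*Proof.* Suppose $\rho>0$.

*Step 1: an additional symmetry.* By Lemma 6.1 and (H), the polynomial $J$ is preserved by $L\to\alpha L\beta^T$ with $\alpha,\beta\in1\oplus SL_2\subset SL_3$. So the character in property 4 of Lemma 5.1 is trivial on the triangular elements of this group. A vector fixed by a Borel subgroup is fixed by the whole group. Hence
$$\psi(\alpha L\beta^T;B,C)=\psi(L;B,C),\qquad\alpha,\beta\in1\oplus SL_2.\tag{7.1}$$

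*Step 2: bounds on the monomials.* Let $L_{11}=\operatorname{diag}(\epsilon,1)$, and let the other blocks be generic constants. The polynomials $J_0,\Delta_2,\Delta_3$ are inner-invariant and not divisible by $\Delta_1$. So they do not vanish at $\epsilon=0$, and
$$\operatorname{ord}_\epsilon J=\ell(r_2-r_1)/2.\tag{7.2}$$

For a monomial, let $x$ be its total degree in the first coordinates of all $b_{1j},c_{1j}$. Let $y$ be its total degree in the first coordinates of all $b_{i1},c_{i1}$. Expand $\psi=\sum\epsilon^\nu\psi_{\nu,x}$ according to the value of $x$.

Apply (5.5) to $\alpha L\beta^T$, with $\alpha,\beta$ generic as in (7.1). It shows that $\psi(L;HB,H^TC)$ has no pole at $\epsilon=0$, where $H$ is the Gauss factor of $\alpha L\beta^T$.

Here $H_1=\operatorname{diag}(\epsilon,1)$, and $H_3$ is regular and invertible. The determinant of $H_2$ has order $-1$, and $H_2$ has a simple pole with residue $-pq^T$, where
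$$p=(\alpha_{22}L_{21}+\alpha_{23}L_{31})e_1,\qquad q=(\beta_{22}L_{12}+\beta_{23}L_{13})^Te_1 .$$
These are independent generic vectors of $\mathbb C^2$.

Complete them to bases $(p,p')$ and $(q,q')$. Up to regular invertible factors on the right, $H_2$ has columns $\epsilon^{-1}p,\,p'$, and $H_2^T$ has columns $\epsilon^{-1}q,\,q'$.

Expand all $b_{2j}$ in the first basis and all $c_{2j}$ in the second. Let a monomial of $\psi_{\nu,x}$ have total degrees $d_p,d_{p'},d_q,d_{q'}$ in the corresponding coordinates. The absence of a pole means that
$$d_p+d_q\le\nu+x .$$
For generic bases the same holds with $p'$ in place of $p$, with $q'$ in place of $q$, or with both. The four degrees add up to $r_2$. Therefore
$$\nu+x\ge r_2/2 .\tag{7.3}$$

If equality holds, then $d_p=d_{p'}$ and $d_q=d_{q'}$ for all generic bases. In that case $\psi_{\nu,x}$ is invariant under $SL_2$ acting simultaneously on $b_{21},b_{22},b_{23}$. It is also invariant under $SL_2$ acting on $c_{21},c_{22},c_{23}$.

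By the $t$-symmetry, $\nu+y\ge r_2/2$ as well, with the analogous statement about the second column.

*Step 3: a limit on which $I$ does not vanish.* Multiply the first coordinates of all vectors in the first row and the first column by $\epsilon^{1/2}$, and divide $\psi$ by $\epsilon^{r_2/2}$. By Step 2 the result has a limit $\hat\psi$. It consists of the monomials with $\nu+x=\nu+y=r_2/2$.

The first row and the first column together carry degree $2r_1$. So this operation multiplies $I$ by $\epsilon^{\ell(r_1-r_2)/2}$. By (7.2), $I(\hat\psi)\ne0$.

*Step 4: the contradiction.* The $SL_2$-invariants of three plane vectors are polynomials in their three pairwise determinants $[\cdot,\cdot]$. The multidegree fixes the exponent of each determinant. So every $\psi_{\nu,x}$ with equality in (7.3) is one and the same product $\Theta$ of determinants of second-row vectors, times a polynomial in the other rows.

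From each such $\psi_{\nu,x}$, the limit $\hat\psi$ retains either nothing or the part of lowest $y$. The part of $\Theta$ of lowest $y$ is obtained by setting the first coordinates of $b_{21},c_{21}$ to zero. So these two coordinates do not occur in $\hat\psi$.

If $\hat\psi$ had positive degree in $b_{21}$ or $c_{21}$, a diagonal torus of $\mathcal H$ would rescale it non-trivially, and $I(\hat\psi)$ would vanish. Hence
$$\hat\psi=[b_{22},b_{23}]^a\,[c_{22},c_{23}]^{a'}\,\varphi,\qquad 2(a+a')=r_2,$$
with $\varphi$ free of the second row. The same argument for the second column gives
$$\hat\psi=[b_{22},b_{32}]^a\,[c_{22},c_{32}]^{a'}\,\varphi',$$
with $\varphi'$ free of $b_{22},c_{22}$. Unique factorization forces $a=a'=0$. So $r_2=0$, contrary to Lemma 6.1. ∎

## 8. The case of $9\times9$ matrices

**Lemma 8.1.** *There is no periodic polynomial on $\mathcal M_{3,3}$.*

*Proof.* Otherwise Lemma 3.3 gives a gauge invariant covariant $F$, of weight $k$ and degree $9k/2$.

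*Step 1: restriction to a direct sum.* By Lemma 7.2 and the exchange of factors, $F$ is not identically zero on the matrices $\operatorname{diag}(L,g)$, where $L\in\mathcal M_{2,3}$ and $g$ is the last diagonal block. By gauge invariance, $F_0(L)=F(\operatorname{diag}(L,1))$ is non-zero. It is a covariant of weight $k$.

Jacobi's identity for complementary minors shows that $f^2$ multiplies $\det L_{11}$ by $\chi^{-1}$. So $F_0/(\det L_{11})^k$ is an integral of motion. Theorem 4.1 and gauge invariance give
$$F(\operatorname{diag}(L,g))=(\det g)^{k/2}\,\Phi(P_L).\tag{8.1}$$
Here $\Phi\ne0$ is a homogeneous rational function of degree $k$ of the $4\times4$ coefficient matrix of $P_L$.

*Step 2: $\Phi$ is a polynomial.* Write $M(u,v)=v_1A(u)+v_2A'(u)$ and
$$P_L=p_0v_1^3+p_1v_1^2v_2+p_2v_1v_2^2+p_3v_2^3,$$
where the $p_i$ are cubic forms in $u$. Let $\mathcal S$ be the linear space of those $L$ for which $A$ vanishes outside its first row and first column, and $A'$ vanishes outside its second row and second column. On $\mathcal S$ we have $p_0=p_3=0$.

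If moreover the $(1,2)$ and $(2,1)$ entries of $A$ and $A'$ vanish, then
$$p_1=-A_{13}A_{31}A'_{22},\qquad p_2=-A_{11}A'_{23}A'_{32}.$$
So $\mathcal S$ is mapped onto the space $\{p_0=p_3=0\}$.

At a generic point of $\mathcal S$, vary the four vanishing entries of $A$. To first order this changes $p_0$ by any combination of the products $A_{1i}A_{j1}$, $i,j\in\{2,3\}$, with linear forms as coefficients. This is an arbitrary cubic, and $p_3$ is unaffected. The same holds for $A'$ and $p_3$. Hence $L\mapsto P_L$ is a submersion at a generic point of $\mathcal S$.

By (4.1), the image of $L\mapsto P_L$ contains all invertible coefficient matrices. We have just seen that it also contains a neighbourhood of a singular one. So its complement has codimension at least two, and $\Phi$ has no polar divisor.

*Step 3: a bound on the degree of $\Phi$.* Let $\deg_YF$ be the degree of $F(X+zY)$ in $z$, for generic $X$. This number is subadditive in $Y$, gauge invariant, and does not increase in a limit.

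If $Y$ has rank one, then $\det(X+zY)$ is linear in $z$, and $(X+zY)^{-1}$ stays bounded as $z\to\infty$. So (3.1) gives $\deg_YF\le k$. The same bound holds if $Y^t$ has rank one.

A matrix with blocks $x_iy_j^T+x_j'y_i'^T$ is a sum of two matrices of these kinds. An element of $\mathcal S$ has blocks
$$L_{i1}=a_ie_1^T+e_1b_i^T,\qquad L_{i2}=c_ie_2^T+e_2d_i^T\qquad(i=1,2).$$
Add the two matrices specified by the following triples of vectors:
$$x=(a_1,a_2,e_1),\quad y=(e_1,0,e_3),\quad x'=(e_1,0,-e_3),\quad y'=(b_1,b_2,-e_1);$$
$$x=(c_1,c_2,e_2),\quad y=(0,e_2,e_2),\quad x'=(0,e_2,0),\quad y'=(d_1,d_2,-e_2).$$
The sum is $\begin{pmatrix}L&*\\0&g\end{pmatrix}$, with the invertible block $g=e_1e_3^T+e_2e_2^T+e_3e_1^T$. A limit of outer gauge transformations removes the entry $*$. So $\deg_YF\le4k$ for $Y=\operatorname{diag}(L,g)$.

By homogeneity, $F$ vanishes at $Y$ to order at least $9k/2-4k=k/2$. By (8.1) and the submersion property, $\Phi$ vanishes to order at least $k/2$ along $\{p_0=p_3=0\}$. Equivalently, it has degree at most $k/2$ in the directions divisible by $v_1v_2$. Since $\Phi$ is invariant under $SL_2$ acting on $v$, the product $v_1v_2$ may be replaced by any quadratic form in $v$ with distinct roots.

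*Step 4: the contradiction.* Identify cubic forms in $v$ with $\Pi_4$, and expand $P_L$ in a Lagrange basis. A monomial of $\Phi$ has four degrees, one for each basis vector, with sum $k$. By Step 3 and Lemma 4.2, any two of them add up to at most $k/2$. So all four equal $k/4$.

By Lemma 4.2 again, $\Phi$ is invariant under $SL(\Pi_4)$. Therefore it is a non-zero constant times a positive power of the determinant of the coefficient matrix.

For $L=\operatorname{diag}(g_1,g_2)$ this matrix is diagonal, and its entries are the coefficients of $\det(g_1+zg_2)$. Take $g=\operatorname{diag}(1,1,-2)$, which has trace zero. By (8.1), $F$ vanishes at $\operatorname{diag}(1,g,1)$ and does not vanish at $\operatorname{diag}(1,1,g)$. These two matrices are gauge equivalent, a contradiction. ∎

## 9. Arbitrary sizes

**Theorem 9.1.** *Let $m,n\ge3$, and regard $f$ as a birational map of the projective space of $\mathcal M_{m,n}$. Then $f$ has no periodic hypersurface. Consequently:*

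1. *every integral of motion is constant, whether or not it is assumed gauge invariant;*
2. *no non-zero rational form of top degree is preserved by $f$, even up to a constant factor;*
3. *the orbit of a very general point is Zariski dense.*

*Proof.* Suppose that $\mathcal M_{m,n}$ has no periodic polynomial, where $m,n\ge3$, while $\mathcal M_{m,n+1}$ has one. By Lemma 3.3 the larger space has a gauge invariant covariant $F$. By Lemma 7.1 and gauge invariance, $F(L\oplus1)$ is not identically zero. It is a covariant on $\mathcal M_{m,n}$, so its factors are periodic, a contradiction.

Lemma 8.1 starts this induction and gives all sizes $(3,n)$. The exchange of factors gives all sizes $(m,3)$. A second induction gives all $(m,n)$.

Statement 1 now follows from Lemma 2.2.

A rational form of top degree is the contraction of $dL/R$ with the Euler vector field, where $R$ is a homogeneous rational function of degree $N^2$. The Jacobian of $f$ is $\pm(\det L)^{-2N}$, so invariance would mean $R\circ f=c(\det L)^{-2N}R$. By Lemma 2.2, $R$ would be constant, contrary to its degree. This proves statement 2.

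Amerik and Campana [14] proved that a dominant rational self-map of a complex projective variety, no iterate of which preserves a non-constant rational function, has Zariski dense very general orbits. So statement 3 follows from statement 1. ∎

**Remark 9.1.** Suppose that a matrix depending rationally on $L$, homogeneous of degree zero, and possibly on spectral parameters, evolves by conjugation. For $m,n\ge3$ its characteristic polynomial cannot depend on $L$. Thus no analogue of the vacuum curve exists for the general matrix of these sizes. Special integrable families, such as $u+\mathsf P$, do exist, but none of them lies in a periodic hypersurface.

Together with [1], this settles the question for all $m,n\ge2$. If $\min(m,n)=2$, the degrees grow polynomially and the motion modulo gauge is a translation on Jacobians. In every other case the degrees grow exponentially and there is no non-constant rational integral of motion.

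## Bibliography

1. I. G. Korepanov, *Algebraic integrable dynamical systems, 2+1-dimensional models in wholly discrete space-time, and inhomogeneous models in 2-dimensional statistical physics*, arXiv:solv-int/9506003 (1995).
2. I. M. Krichever, *Baxter's equations and algebraic geometry*, Funct. Anal. Appl. 15 (1981), 92–103.
3. M. P. Bellon, J.-M. Maillard, C.-M. Viallet, *Infinite discrete symmetry group for the Yang–Baxter equations. Vertex models*, Phys. Lett. B 260 (1991), 87–100.
4. M. P. Bellon, J.-M. Maillard, C.-M. Viallet, *Quasi integrability of the sixteen-vertex model*, Phys. Lett. B 281 (1992), 315–319.
5. S. Boukraa, J.-M. Maillard, *Factorization properties of birational mappings*, Physica A 220 (1995), 403–470.
6. S. Boukraa, J.-M. Maillard, *Let's Baxterise*, J. Stat. Phys. 102 (2001), 641–700; arXiv:hep-th/0003212.
7. N. Abarenkova, J.-Ch. Anglès d'Auriac, S. Boukraa, J.-M. Maillard, *Complexity spectrum of some discrete dynamical systems*, arXiv:chao-dyn/9807031.
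8. E. Bedford, T. T. Truong, *Degree complexity of birational maps related to matrix inversion*, Commun. Math. Phys. 298 (2010), 357–368.
9. G. Falqui, C.-M. Viallet, *Singularity, complexity, and quasi-integrability of rational mappings*, Commun. Math. Phys. 154 (1993), 111–125.
10. R. G. Halburd, *Elementary exact calculations of degree growth and entropy for discrete equations*, Proc. R. Soc. A 473 (2017), 20160831.
11. S. L. Ziglin, *Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I*, Funct. Anal. Appl. 16 (1982), 181–189.
12. G. R. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978), 299–316.
13. C. Ciliberto, G. van der Geer, *On the Jacobian of a hyperplane section of a surface*, in: Classification of Irregular Varieties, Lecture Notes in Math. 1515, Springer, 1992, 33–40.
14. E. Amerik, F. Campana, *Fibrations méromorphes sur certaines variétés à fibré canonique trivial*, Pure Appl. Math. Q. 4 (2008), 509–545.
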